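\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\le{\leqslant} \def\ge{\geqslant}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\ba}{\mathbf a}
\newcommand{\bx}{\mathbf x}
\newcommand{\bv}{\mathbf v}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
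\newcommand{\ud}{\overline{d}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A Roth criterion for projective curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11B30 (primary); 05D10, 11N36, 11N37, 37A44 (secondary)}
\keywords{Arithmetic Ramsey theory, density regularity, conics, anatomy of integers, multiplicative actions}

\begin{abstract}
We construct a set of positive natural density containing no distinct $x,y$ for which $16x^2+9y^2$ is a square. This answers a question of Frantzikinakis and Host, who proved that every finite colouring admits a monochromatic pair of this kind. We go on to characterise density regularity for homogeneous systems which define a projective curve. In four or more variables, such a system is density regular if and only if the curve contains a non-degenerate rational line through $(1:\cdots:1)$. The same holds in three variables, outside an explicit family of conics. We also show that multiple ergodic averages for multiplicative actions can diverge along degree zero products of linear forms, contrary to a conjecture of Frantzikinakis.
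\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{upper density} of a set $A$ of positive integers is
\[
\ud(A):=\limsup_{N\to\infty}\frac{|A\cap\{1,\ldots,N\}|}{N}.
\]
When the limit exists, it is called the \emph{natural density} of $A$ and is denoted by $d(A)$. We say that a Diophantine system is \emph{density regular} if every set of positive upper density contains a non-trivial\footnote{Throughout, a tuple is \emph{non-trivial} if its entries are pairwise distinct.} solution. By the theorems of Roth \cite{Rot1953} and Szemer\'edi \cite{Sze1975}, a homogeneous linear system which has non-trivial solutions is density regular precisely when $(1,\ldots,1)$ solves it. This criterion persists for some nonlinear equations. For instance, Browning and Prendiville \cite{BP2017} established it for diagonal quadratic equations in at least five variables.

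Homogeneous quadratics in three variables have far fewer solutions, and their study has required different tools; see the survey \cite{Fra2024}. Frantzikinakis and Host \cite{FH2017} proved that every finite colouring of the positive integers admits distinct $x,y$ of the same colour such that
\begin{equation}\label{eqn1.1}
16x^2+9y^2=\lambda^2
\end{equation}
for some integer $\lambda$. Frantzikinakis, Klurman and Moreira \cite{FKM2025} later did the same for $x^2+y^2=\lambda^2$. Both arguments locate such pairs in any set of positive \emph{multiplicative} density. Since (\ref{eqn1.1}) can be solved with distinct $x,y$ in any infinite arithmetic progression, Frantzikinakis and Host asked whether it can be so solved in every set of positive density in the usual sense.

We show that the answer is no. In fact, all but an arbitrarily small proportion of the integers can be finitely coloured without creating a monochromatic pair.

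\begin{thm}\label{thm1.1}
Let $a,b,c$ be integers with $b^2\neq 4ac$. Assume that $a$ is a square, or that $c$ is a square, or that $ac$ is not a square. Then for every $\eps>0$ there exist pairwise disjoint sets $A_1,\ldots,A_r\subseteq\N$, each possessing a natural density, such that
\[
d(A_1)+\cdots+d(A_r)\ge 1-\eps,
\]
and no $A_i$ contains distinct $x,y$ for which $ax^2+bxy+cy^2$ is a square.

In particular, there is a set of positive natural density containing no distinct $x,y$ which satisfy (\ref{eqn1.1}) for any integer $\lambda$.
\end{thm}

\begin{remark}
By the colouring theorem of Frantzikinakis and Host, the sets $A_i$ cannot in general be made to cover $\N$.
\end{remark}

\subsection{Projective curves}

Gyarmati and Ruzsa \cite{GR2012} found a subset of $\{1,\ldots,N\}$ of size $\gg N/\sqrt{\log\log N}$ with no non-trivial solution to
\begin{equation}\label{eqn1.2}
x^2+y^2=2z^2,
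\end{equation}
and asked whether this equation is density regular. Hisatsuga, Miyazaki, Pohoata and Yang \cite[Theorem 1.3]{HMPY2026} have very recently shown that it is not, with a covering statement of the shape used in Theorem \ref{thm1.1}. For the conic $1/x+1/y=2/z$, a negative answer follows from work of Sawin \cite{Saw2026} on unit fractions.

Our second theorem addresses all homogeneous systems whose solutions lie on a projective curve. Call a smooth conic $F(x,y,z)=0$ over $\Q$ \emph{exceptional} if the binary forms $F(0,y,z)$, $F(x,0,z)$ and $F(x,y,0)$ are all irreducible over $\Q$ and have the same splitting field.

\begin{thm}\label{thm1.3}
Let $s\ge 3$, and let $F_1,\ldots,F_t\in\Z[x_1,\ldots,x_s]$ be homogeneous polynomials whose zero locus $V\subseteq\bP^{s-1}$ has dimension at most one. If $s=3$, assume that no component of $V$ is an exceptional conic. Then the system
\[
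F_1(\bx)=\cdots=F_t(\bx)=0
\]
is density regular if and only if $V$ contains a line, defined over $\Q$, which passes through $(1:\cdots:1)$ and lies in none of the hyperplanes $x_i=x_j$ with $i\neq j$.
\end{thm}

For these systems, therefore, Szemer\'edi's theorem accounts for every instance of density regularity. A diagonal conic $ax^2+by^2+cz^2=0$ with real points is never exceptional, since $-bc$, $-ac$ and $-ab$ do not all have the same sign. Hence no equation $ax^k+by^k+cz^k=0$ with $k\ge2$ and $abc\ne0$ is density regular.

We are not able to decide the cases excluded from Theorems \ref{thm1.1} and \ref{thm1.3}. Examples are the pairs for which $2x^2+2y^2$ is a square, and the exceptional conic
\[
(x-y)^2=4(4z-x-y)(x+y-2z).
\]
Remark \ref{rmk6.1} indicates why the argument stops there.

\subsection{Mean convergence}

The parametrised solutions to such equations lead to questions in ergodic theory. A \emph{multiplicative action} is a measure-preserving action $(T_u)$ of the multiplicative group $\Q_{>0}$ on a probability space $(X,\mu)$. We say that $R$ \emph{factors linearly} if
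\begin{equation}\label{eqn1.3}
R(m,n)=c\,L_1(m,n)^{e_1}\cdots L_t(m,n)^{e_t},
\end{equation}
where $c\in\Q_{>0}$, the $e_i$ are non-zero integers, and the $L_i$ are pairwise non-proportional linear forms with non-negative integer coefficients. The \emph{degree} of $R$ is $e_1+\cdots+e_t$. Frantzikinakis \cite{Fra2025} studied the averages
\[
\frac1{N^2}\sum_{m,n\le N}T_{R_1(m,n)}f_1\cdots T_{R_\ell(m,n)}f_\ell \qquad (f_1,\ldots,f_\ell\in L^\infty(\mu)),
\]
where each $R_j$ factors linearly. He conjectured that they converge in $L^2(\mu)$ for finitely generated actions, and for all multiplicative actions if each $R_j$ has degree zero. Our final theorem, applied with $R(m,n)=mn/(m+n)^2$, disproves the second assertion. It has no bearing on the first.

\begin{thm}\label{thm1.4}
Let $R$ be as in (\ref{eqn1.3}), with $t\ge3$. Then there exist a multiplicative action and functions $f_1,f_2,f_3\in L^\infty(\mu)$ such that
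\begin{equation}\label{eqn1.4}
\frac1{N^2}\sum_{m,n\le N}T_{R(m,n)}f_1\cdot T_{R(m,n)^2}f_2\cdot T_{R(m,n)^3}f_3
\end{equation}
does not converge, even weakly, in $L^2(\mu)$ as $N\to\infty$.
\end{thm}

\subsection{Methods}

Every solution to a homogeneous system is a dilate $k\ba$ of a primitive solution $\ba$. If the reciprocals of the heights of the primitive solutions are summable, then one can delete the multiples of the large heights, and break the finitely many remaining patterns with a colouring. A conic has roughly $H$ points of height at most $H$, so the sum just fails to converge: each dyadic range contributes a constant. To restore convergence, one has to save slightly more than a factor of $\log H$ at height $H$.

This is the scheme of \cite{GR2012,HMPY2026}. There, the saving comes from an asymmetry in (\ref{eqn1.2}): in a primitive solution, some primes can divide $x$ but not $z$, and others can divide $z$ but not $x$. A suitable additive function then varies monotonically along solutions. Equation (\ref{eqn1.1}) offers no such asymmetry, because $x$ and $y$ are both parametrised by products of two linear forms.

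We use instead the fact that $x$ and $y$ both tend to have too many prime factors. Most integers have about $\log\log H$ prime factors below $H$, whereas $kL_1(m,n)L_2(m,n)$ usually has three times as many. We restrict to integers which have the normal number of prime factors at all large scales, and count the surviving solutions with Rankin's trick. This device goes back to Erd\H{o}s, and is used extensively by Hall and Tenenbaum \cite{HT1988}. The parameters $m,n$ alone do not save enough. We also need a saving from the dilation $k$, which is shared by all of the variables. For (\ref{eqn1.1}), the two together save a factor of $(\log H)^{1.36}$.

Theorem \ref{thm1.4} is driven by large prime factors. For a positive proportion of $m,n\le N$, the number $R(m,n)$ involves three primes whose product is much larger than $N^2$. These triples are so sparse that they are seldom seen again at later scales. We detect them with a cubic form in the $p$-adic valuations. Polynomial phases are a familiar source of counterexamples in multiple recurrence; see \cite{FLW2006,BG2022}.

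\subsection{Organisation}

In \S\ref{sec2}, we introduce avoidable families and record their basic properties. In \S\ref{sec3}, we state our main technical result, Theorem \ref{thm3.1}, and use it to deduce Theorems \ref{thm1.1} and \ref{thm1.3}. Its proof occupies the next three sections. We define typical integers in \S\ref{sec4}, count typical solutions in \S\ref{sec5}, and choose the weights in \S\ref{sec6}. Theorem \ref{thm1.4} is proved in \S\ref{sec7}, which can be read independently.

\subsection*{Notation}

We write $\N=\{1,2,\ldots\}$, $[N]=\{1,\ldots,N\}$ and $e(x)=e^{2\pi ix}$. The letter $p$ denotes a prime, and $v_p$ is the $p$-adic valuation. We regard $0$ as a square. A tuple $\ba\in\N^s$ is \emph{primitive} if its entries have greatest common divisor $1$, and we put $|\ba|=\max_i a_i$. For $\cP\subseteq\N^s$, we write $\N\cP=\{k\ba:k\in\N,\ \ba\in\cP\}$. Implied constants may depend on the forms under consideration and on other fixed data, but never on $j$, $J$ or $N$.

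\section{Avoidable families}\label{sec2}

Following Bergelson and Ruzsa \cite{BR2002}, we call $A\subseteq\N$ \emph{rational} if for every $\eps>0$ there is a periodic set $B$ with $\ud(A\triangle B)<\eps$. Rational sets have natural densities, and they are closed under complements and finite unions. Moreover, if $A_1,A_2,\ldots$ are rational and
\begin{equation}\label{eqn2.1}
\ud\Big(\bigcup_{j\ge J}A_j\Big)\to0\qquad(J\to\infty),
\end{equation}
then each union $\bigcup_{j\ge J}A_j$ is rational, since it is approximated in upper density by its finite subunions.

\begin{defn}
A family $\cS\subseteq\N^s$ is \emph{avoidable} if for every $\eps>0$ there are pairwise disjoint rational sets $A_1,\ldots,A_r$ such that $\sum_i d(A_i)\ge1-\eps$ and $A_i^s\cap\cS=\emptyset$ for all $i$.
\end{defn}

Passing to a common refinement shows that a finite union of avoidable families is avoidable. A family is also avoidable if its projection to some subset of the coordinates lies in an avoidable family. We use these two facts without further comment.

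\begin{lemma}\label{lem2.2}
Let $s\ge2$, and let $\cP\subseteq\N^s$ be a set of primitive, non-trivial tuples.
\begin{enumerate}[\upshape(I)]
\item If $u\in\Q\setminus\{1\}$, then $\{(x,y)\in\N^2:x=uy\}$ is avoidable.
\item Suppose that for every $\eps>0$ there exist $H$ and a rational set $G$, with $d(G)\ge1-\eps$, such that $k\ba\notin G^s$ whenever $k\in\N$, $\ba\in\cP$ and $|\ba|\ge H$. Then $\N\cP$ is avoidable.
\item If $\sum_{\ba\in\cP}|\ba|^{-1}<\infty$, then $\N\cP$ is avoidable.
\end{enumerate}
\end{lemma}

\begin{proof}
For (I), we may assume that $u>0$. Choose $p$ with $v_p(u)\ne0$, and take $A_i=\{n:v_p(n)=i-1\}$ for $i\in[r]$, with $r$ large.

For (II), note that only finitely many $\ba\in\cP$ have $|\ba|<H$. By (I), their dilates form an avoidable family. Intersecting the resulting sets $A_i$ with $G$ gives sets of total density at least $1-2\eps$, none of which contains a tuple from $\N\cP$.

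For (III), apply (II) with $G$ the set of integers which are not divisible by any $|\ba|\ge H$ with $\ba\in\cP$. The complement of $G$ has upper density at most $\sum_{|\ba|\ge H}|\ba|^{-1}$, which tends to zero as $H\to\infty$. In particular, $G$ is rational by (\ref{eqn2.1}).
\end{proof}

\section{Patterns of quadratic forms}\label{sec3}

Let $s\ge2$. We call a system $Q_1,\ldots,Q_s$ of non-zero integer binary quadratic forms \emph{admissible} if no two are proportional and there is no point of $\bP^1(\bC)$ at which they all vanish. Given such a system, let $\cP(Q_1,\ldots,Q_s)$ be the set of primitive, non-trivial $\ba\in\N^s$ which are proportional to $(Q_1(m,n),\ldots,Q_s(m,n))$ for some coprime integers $m,n$.

\begin{thm}\label{thm3.1}
Let $Q_1,\ldots,Q_s$ be admissible. If $s\le3$, exclude the case in which all of the $Q_i$ are irreducible over $\Q$ and have the same splitting field. Then $\N\cP(Q_1,\ldots,Q_s)$ is avoidable.
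\end{thm}

Recall that a smooth conic in $\bP^{s-1}$ with a rational point is the isomorphic image of $\bP^1$ under a map $(Q_1:\cdots:Q_s)$, where the $Q_i$ are integer binary quadratic forms with no common zero. The roots of $Q_i$ correspond to the points of the conic with $x_i=0$, and have the same fields of definition.

\begin{proof}[Proof of Theorem \ref{thm1.1} given Theorem \ref{thm3.1}]
As $b^2\ne4ac$, the conic $ax^2+bxy+cy^2=\lambda^2$ is smooth. We may assume that it has a rational point, and parametrise it by $(Q_1:Q_2:Q_3)$. The conic lies in no line and does not contain $(0:0:1)$, so $Q_1,Q_2$ is admissible.

The points with $x=0$ satisfy $\lambda^2=cy^2$. Thus $Q_1$ is irreducible if and only if $c$ is not a square, in which case its splitting field is $\Q(\sqrt c)$. The same holds for $Q_2$, with $a$ in place of $c$. Our hypothesis on $a$ and $c$ therefore permits us to apply Theorem \ref{thm3.1}. Every pair of distinct $x,y\in\N$ for which $ax^2+bxy+cy^2$ is a square lies in $\N\cP(Q_1,Q_2)$, so the result follows.
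\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.3} given Theorem \ref{thm3.1}]
Suppose first that $V$ contains a line of the stated kind. This line is spanned by $(1,\ldots,1)$ and an integer vector $(c_1,\ldots,c_s)$ with distinct entries. By Szemer\'edi's theorem, any set of positive upper density contains $x+c_1h,\ldots,x+c_sh$ for some $x\in\Z$ and $h\in\N$, and this is a non-trivial solution.

Now suppose that there is no such line. A geometric component of $V$ which is not defined over $\Q$ has finitely many rational points, since these also lie on a conjugate component. Hence $V(\Q)$ is the union of a finite set and the rational points of finitely many geometrically irreducible curves $Y$ over $\Q$. The non-trivial solutions arising from the finite set are avoidable by Lemma \ref{lem2.2}(III).

If $\deg Y\ge3$, then $Y$ has $O(H^{2/3})$ rational points of height at most $H$; see \cite[\S9.7]{Ser1997}. Lemma \ref{lem2.2}(III) therefore applies again.

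If $\deg Y=2$, then we may assume that $Y$ has a parametrisation $(Q_1:\cdots:Q_s)$ as above. If some $Q_i$ is zero, or if two of the forms are equal, then $Y$ gives no non-trivial solutions in $\N^s$. If two of the forms are proportional but unequal, then we apply Lemma \ref{lem2.2}(I). Otherwise the system is admissible. Since $Y$ is not exceptional when $s=3$, we can apply Theorem \ref{thm3.1}.

We have shown that the non-trivial solutions which do not lie on a rational line in $V$ form an avoidable family. By assumption, the rational lines in $V$ through $(1:\cdots:1)$ carry no non-trivial solutions. For each of the other rational lines, choose an integer linear form $\ell$ which vanishes on it and has $\ell(1,\ldots,1)\ne0$. Let $q\in\N$ exceed all of the numbers $|\ell(1,\ldots,1)|$. These lines then carry no solutions with all entries congruent to $1$ modulo $q$. Finally, take sets $A_1,\ldots,A_r$ as in the definition of avoidability, with $\eps<1/q$. One of the rational sets $A_i\cap(1+q\Z)$ has positive density, and it contains no non-trivial solution.
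\end{proof}

\subsection{Balanced tuples}

We close this section with some preparation for the proof of Theorem \ref{thm3.1}. Fix an admissible system, and write $\cP=\cP(Q_1,\ldots,Q_s)$. After a unimodular change of variables, we may assume that $Q_i(1,0)\ne0$ for all $i$. As the forms have no common zero, there is $\Delta\in\N$ such that
\[
g:=\gcd(Q_1(m,n),\ldots,Q_s(m,n))
\]
divides $\Delta$ whenever $m$ and $n$ are coprime. For the same reason, $\max_i|Q_i(m,n)|\gg m^2+n^2$. Thus every $\ba\in\cP$ with $4^j\le|\ba|<4^{j+1}$ has the shape
\begin{equation}\label{eqn3.1}
a_i=\frac{|Q_i(m,n)|}{g}\quad(i\in[s]),\qquad \gcd(m,n)=1,\qquad |m|,|n|\ll2^j,\qquad g\mid\Delta.
\end{equation}
Let $\cP_j$ be the set of these $\ba$ which satisfy $\min_i a_i\ge2^j$, and let $\cP_j'$ consist of the others.

\begin{lemma}\label{lem3.2}
Suppose that for every $\eps>0$ there exist $J$ and a rational set $G$, with $d(G)\ge1-\eps$, such that $G^s\cap\N\cP_j=\emptyset$ for all $j\ge J$. Then $\N\cP$ is avoidable.
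\end{lemma}

\begin{proof}
By Lemma \ref{lem2.2}(II), the family $\bigcup_j\N\cP_j$ is avoidable. If $\ba\in\cP_j'$, then $Q_i(m,n)\ll2^j$ for some $i$. For fixed $n$, this places $m$ within $O(2^{j/2})$ of a complex root of the quadratic $Q_i(\cdot,n)$. Hence $|\cP_j'|\ll2^{3j/2}$, and so
\[
\sum_{j\ge0}\sum_{\ba\in\cP_j'}|\ba|^{-1}\ll\sum_{j\ge0}2^{-j/2}<\infty.
\]
Lemma \ref{lem2.2}(III) now shows that $\bigcup_j\N\cP_j'$ is avoidable.
\end{proof}

This already disposes of forms with a repeated root.

\begin{lemma}\label{lem3.3}
If some $Q_i$ has discriminant zero, then $\N\cP$ is avoidable.
\end{lemma}

\begin{proof}
Write $Q_i=cL^2$, where $c\in\Z$ and $L$ is an integer linear form. By (\ref{eqn3.1}), the entry $a_i$ always lies in
\[
\cD:=\N\cap\{|c|w^2/g:\ w\in\N,\ g\mid\Delta\},
\]
and the reciprocals of the elements of $\cD$ are summable. Let $G$ be the set of integers with no divisor in $\cD\cap[2^J,\infty)$. Then $G$ is rational by (\ref{eqn2.1}), and $d(G)\to1$ as $J\to\infty$. If $\ba\in\cP_j$ with $j\ge J$, then $ka_i\notin G$ for all $k$, so Lemma \ref{lem3.2} applies.
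\end{proof}

\section{Typical integers}\label{sec4}

We say that a set $\cQ$ of primes has \emph{density} $\delta_\cQ$ if
\begin{equation}\label{eqn4.1}
\sum_{p\in\cQ,\ p\le y}\frac1p=\delta_\cQ\log\log y+O(1)\qquad(y\ge2).
\end{equation}
For $j\in\N$, define the completely additive function
\[
\Omega_{\cQ,j}(n)=\sum_{p\in\cQ,\ p\le2^j}v_p(n).
\]
Fix finitely many sets $\cQ$ satisfying (\ref{eqn4.1}), and fix $\eta\in(0,1)$. We call $n\in\N$ \emph{$j$-typical} if
\begin{equation}\label{eqn4.2}
|\Omega_{\cQ,j}(n)-\delta_\cQ\log j|\le\eta\log j
\end{equation}
for each of these sets. This condition involves finitely many primes, and it fails if $\Omega_{\cQ,j}(n)$ is large. The $j$-typical integers therefore form a periodic set. Consequently
\[
B_j:=\{n\ge2^j:\ n\text{ is not $j$-typical}\}
\]
is rational. The following lemma is classical in substance (see \cite[Chapter 1]{HT1988}), but we include a proof of the form that we need.

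\begin{lemma}\label{lem4.1}
We have $\ud\big(\bigcup_{j\ge J}B_j\big)\to0$ as $J\to\infty$.
\end{lemma}

\begin{proof}
It suffices to treat a single set $\cQ$. Let $N$ be large, and put $M=\lfloor\log_2N\rfloor$. The Tur\'an--Kubilius inequality \cite[Chapter III.3]{Ten2015} and (\ref{eqn4.1}) give
\begin{equation}\label{eqn4.3}
\sum_{n\le N}\big(\Omega_{\cQ,l}(n)-\delta_\cQ\log l\big)^2\ll N\log l\qquad(2\le l\le M).
\end{equation}
Put $l_i=\min(\lceil e^{i^2}\rceil,M)$. Suppose that $n\in B_j\cap[N]$ with $j\ge J$, so that $j\le M$. Let $i$ be maximal such that $e^{i^2}\le j$. Then $i\ge\sqrt{\log J}-1$, and
\[
l_i\le j\le l_{i+1},\qquad \log l_i\ge i^2,\qquad \log l_{i+1}-\log l_i\ll i.
\]
The quantity $\Omega_{\cQ,l}(n)$ is non-decreasing in $l$. Hence, if $J$ is large in terms of $\eta$, then
\[
|\Omega_{\cQ,l}(n)-\delta_\cQ\log l|>\tfrac12\eta\log l
\]
holds for $l=l_i$ or for $l=l_{i+1}$. By (\ref{eqn4.3}), for a given $i$ this occurs for $O(N/i^2)$ integers $n\le N$. Summing over $i$ yields
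\[
\Big|[N]\cap\bigcup_{j\ge J}B_j\Big|\ll\frac{N}{\sqrt{\log J}}.\qedhere
\]
\end{proof}

\section{Counting typical solutions}\label{sec5}

We begin with a weighted form of Brun's upper bound sieve.

\begin{lemma}\label{lem5.1}
Let $C\ge2$ and $X\ge1$, let $I$ be an interval of length $X$, and let $y\le CX$. For each $p\le y$, let $w_p:\Z/p\Z\to[0,1]$ equal $1$ on all but at most $C$ residue classes. Then
\[
\sum_{m\in I\cap\Z}\ \prod_{p\le y}w_p(m)\ll_C X\exp\Big(-\sum_{p\le y}\frac1p\sum_{b\bmod p}(1-w_p(b))\Big).
\]
\end{lemma}

\begin{proof}
The primes $p\le2C$ and $X<p\le CX$ contribute $O_C(1)$ to the exponent, so we may discard them. Suppose first that each $w_p$ takes values in $\{0,1\}$, and vanishes on $\nu_p$ classes. By \cite[Theorem 2.2]{HR1974}, the sum is then $O_C\big(X\prod_p(1-\nu_p/p)\big)$.

In general, apply this bound to the indicator functions of the sets $\{b:w_p(b)\ge\tau_p\}$, where the $\tau_p$ are independent and uniform on $[0,1]$. Taking expectations recovers the original sum, and replaces $\nu_p$ by $\sum_b(1-w_p(b))$. It remains to use the inequality $1-x\le e^{-x}$.
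\end{proof}

For the rest of this section, fix an admissible system $Q_1,\ldots,Q_s$ in which every form has non-zero discriminant, and retain the notation of \S\ref{sec3}. Let $F$ range over the primitive irreducible factors of $Q_1\cdots Q_s$, each taken once up to sign. Then $Q_i=c_i\prod_{F\mid Q_i}F$ for some $c_i\in\Z$. Choose $p_0\ge2$ so that no prime $p>p_0$ divides $\Delta$, any $Q_i(1,0)$, the discriminant of any $Q_i$, or the resultant of two distinct factors $F$. In the notation of (\ref{eqn3.1}), we then have
\begin{equation}\label{eqn5.1}
v_p(a_i)=\sum_{F\mid Q_i}v_p(F(m,n))\qquad(p>p_0).
\end{equation}

Partition the primes $p>p_0$ into classes $\cQ$ according to the number $\rho_F(\cQ)$ of roots of each $F$ in $\bP^1(\bF_p)$. A linear factor always has one root. A quadratic factor has two roots if $p$ splits in its splitting field, and none otherwise. By quadratic reciprocity and Mertens' theorem for arithmetic progressions, each class satisfies (\ref{eqn4.1}).

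\begin{defn}
A \emph{weighting} is a choice of positive real numbers $z_1(\cQ),\ldots,z_s(\cQ)$ for each class $\cQ$ such that, on writing
\[
Z(\cQ)=\prod_{i\in[s]}z_i(\cQ),\qquad z_F(\cQ)=\prod_{i:\,F\mid Q_i}z_i(\cQ),
\]
we have $Z(\cQ)\le1$, and $z_F(\cQ)\le1$ whenever $\rho_F(\cQ)>0$. Its \emph{saving} on $\cQ$ is
\begin{equation}\label{eqn5.2}
\sigma(\cQ)=1-Z(\cQ)+\log Z(\cQ)+\sum_F\rho_F(\cQ)\big(1-z_F(\cQ)\big),
\end{equation}
and its \emph{total saving} is $\sigma=\sum_\cQ\delta_\cQ\sigma(\cQ)$.
\end{defn}

\begin{prop}\label{prop5.3}
If there is a weighting with $\sigma>1$, then $\N\cP$ is avoidable.
\end{prop}

\begin{proof}
Write $\sigma=\kappa+\alpha-\beta$, where
\[
\kappa=\sum_\cQ\delta_\cQ(1-Z(\cQ)),\qquad
\alpha=\sum_{\cQ,F}\delta_\cQ\rho_F(\cQ)(1-z_F(\cQ)),\qquad
\beta=-\sum_\cQ\delta_\cQ\log Z(\cQ).
\]
Note that $0\le\kappa<1$. Put $\Lambda=\sum_{\cQ,i}|\log z_i(\cQ)|$, and fix $\eta\in(0,1)$ so small that
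\[
\gamma:=\sigma-\Lambda\eta-1>0.
\]
We define $j$-typical integers using this $\eta$ and the classes $\cQ$. Let
\[
E_j=\big\{k|\ba|:\ k\in\N,\ \ba\in\cP_j,\text{ and }ka_1,\ldots,ka_s\text{ are all $j$-typical}\big\}.
\]
This is a finite union of dilates of periodic sets, so it is rational. We proceed to bound $|E_j\cap[N]|$ for large $j$. Put $M=\lfloor\log_2N\rfloor$. Since $|\ba|\ge4^j$, we may assume that $j\le M/2$.

If $ka_1,\ldots,ka_s$ are $j$-typical, then (\ref{eqn4.2}) gives
\[
\prod_{\cQ}\prod_{i\in[s]}z_i(\cQ)^{\Omega_{\cQ,j}(ka_i)}\ge j^{-\beta-\Lambda\eta}.
\]
By complete additivity and (\ref{eqn5.1}), the left-hand side equals $U(k)W(m,n)$, where
\[
U(k)=\prod_\cQ Z(\cQ)^{\Omega_{\cQ,j}(k)},\qquad
W(m,n)=\prod_{\cQ,F}z_F(\cQ)^{\Omega_{\cQ,j}(|F(m,n)|)}.
\]
Therefore
\begin{equation}\label{eqn5.3}
|E_j\cap[N]|\le j^{\beta+\Lambda\eta}\sum_{k\le N/4^j}U(k)\sum_{m,n}W(m,n).
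\end{equation}
Here $m,n$ range over coprime integers of size $O(2^j)$ at which no $F$ vanishes. As $j$ is large, we may also require that $n\ne0$.

For the sum over $k$, put $u_j=\min(j,M-2j+1)$. We apply Lemma \ref{lem5.1} with $X=N/4^j$ and $y=2^{u_j}\le2X$. For $p\in\cQ$ we take $w_p(0)=Z(\cQ)$, and all other values of the $w_p$ are $1$. Since $Z(\cQ)\le1$, we have $U(k)\le\prod_{p\le y}w_p(k)$. Thus, by (\ref{eqn4.1}),
\begin{equation}\label{eqn5.4}
\sum_{k\le N/4^j}U(k)\ll N4^{-j}u_j^{-\kappa}.
\end{equation}

For the sum over $m$ and $n$, first fix $n$. If $p\in\cQ$ and $\rho_F(\cQ)=0$, then $p\nmid F(m,n)$ by coprimality. Every prime therefore contributes a factor of at most $1$ to $W(m,n)$. If $p\in\cQ$ and $p\nmid n$, then $F(m,n)\equiv0\pmod p$ holds for exactly $\rho_F(\cQ)$ residues $m$, and different factors $F$ give disjoint sets of residues. Let $w_p$ equal $z_F(\cQ)$ on the residues belonging to $F$, and $1$ elsewhere. For $p\le p_0$ and for $p\mid n$, put $w_p=1$. Lemma \ref{lem5.1}, with $y=2^j$, now gives
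\[
\sum_mW(m,n)\ll2^jj^{-\alpha}\exp\Big(2s\sum_{p\mid n}\frac1p\Big).
\]
The last factor is at most $(|n|/\varphi(|n|))^{2s}$, which is bounded on average. Hence
\begin{equation}\label{eqn5.5}
\sum_{m,n}W(m,n)\ll4^jj^{-\alpha}.
\end{equation}

Inserting (\ref{eqn5.4}) and (\ref{eqn5.5}) into (\ref{eqn5.3}), we obtain
\[
|E_j\cap[N]|\ll Nj^{\kappa-1-\gamma}u_j^{-\kappa}.
\]
We have $u_j=j$ for $j\le M/3$, and $u_j=M-2j+1$ for $M/3<j\le M/2$. As $\kappa<1$, it follows that
\[
\frac1N\sum_{j\ge J}|E_j\cap[N]|
\ll\sum_{j\ge J}j^{-1-\gamma}+M^{\kappa-1-\gamma}\sum_{u\le M}u^{-\kappa}
\ll J^{-\gamma}+M^{-\gamma}
\]
for large $J$. Letting $N\to\infty$ gives $\ud\big(\bigcup_{j\ge J}E_j\big)\ll J^{-\gamma}$.

Now let
\[
G=\N\setminus\bigcup_{j\ge J}(B_j\cup E_j).
\]
By the last estimate, Lemma \ref{lem4.1} and (\ref{eqn2.1}), this set is rational, and $d(G)\to1$ as $J\to\infty$. Suppose that $k\ba\in G^s$, where $\ba\in\cP_j$ and $j\ge J$. Each $ka_i$ is at least $2^j$ and lies outside $B_j$, so it is $j$-typical. The largest entry $k|\ba|$ then lies in $E_j$, which is a contradiction. Lemma \ref{lem3.2} completes the proof.
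\end{proof}

\section{Choosing the weights}\label{sec6}

\begin{proof}[Proof of Theorem \ref{thm3.1}]
By Lemma \ref{lem3.3}, we may assume that every $Q_i$ has non-zero discriminant. We claim that the system contains a subsystem of one of the following types.
\begin{enumerate}[(A)]
\item Two forms with no common root, other than two irreducible forms with the same splitting field.
\item Three forms proportional to $L_2L_3$, $L_1L_3$ and $L_1L_2$, where $L_1,L_2,L_3$ are pairwise non-proportional integer linear forms.
\item Four irreducible forms with the same splitting field.
\end{enumerate}
Suppose that some $Q_i$ is irreducible. It shares no root with any other $Q_j$, as the two are not proportional. We therefore find a subsystem of type (A), unless all of the forms are irreducible with the same splitting field. In that event $s\ge4$ by hypothesis, and we find one of type (C).

Suppose instead that all of the forms are reducible, and that (A) does not occur. Their root sets are then distinct two-element sets which intersect pairwise but have no common element. Two of them are $\{\xi_1,\xi_2\}$ and $\{\xi_1,\xi_3\}$, say, and any root set which omits $\xi_1$ must be $\{\xi_2,\xi_3\}$. This gives (B), and proves the claim.

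Each of these subsystems is admissible. By projecting to the relevant coordinates, it suffices to prove the theorem for systems of types (A), (B) and (C). In view of Proposition \ref{prop5.3}, we need only exhibit a weighting with $\sigma>1$ in each case.

\smallskip
\emph{Type} (A). Label a class of primes by the pair $(\rho_1,\rho_2)$, where $\rho_i$ is the number of roots of $Q_i$ modulo $p$. We choose the weights below, and compute their savings from (\ref{eqn5.2}).
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
(\rho_1,\rho_2)&(z_1,z_2)&\sigma(\cQ)\\ \hline
(2,2)&(1/2,1/2)&11/4-\log4>1.36\\
(2,0)&(1/4,4)&3/2\\
(0,2)&(4,1/4)&3/2\\
(0,0)&(1,1)&0
\end{array}
\]
If both forms are reducible, then only $(2,2)$ occurs, and $\sigma>1.36$. If exactly one is reducible, say $Q_1$, then $(2,2)$ and $(2,0)$ each have density $1/2$, and again $\sigma>1.36$. If the forms are irreducible with different splitting fields, then all four classes have density $1/4$, so
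\[
\sigma>\frac{1.36+1.5+1.5}{4}=1.09.
\]

\smallskip
\emph{Type} (B). There is a single class, and we take $z_1=z_2=z_3=3/5$. Each of the three linear factors divides two of the forms, so $z_F=9/25$ and
\[
\sigma=1-\frac{27}{125}+3\log\frac35+3\cdot\frac{16}{25}>1.17.
\]

\smallskip
\emph{Type} (C). There are two classes, each of density $1/2$. On the inert primes we take every $z_i=1$, which saves nothing. On the split primes we take every $z_i=1/2$. The four forms have eight roots in total, so
\[
\sigma=\frac12\Big(1-\frac1{16}-\log16+8\cdot\frac12\Big)>1.08.\qedhere
\]
\end{proof}

\begin{remark}\label{rmk6.1}
For $s$ irreducible forms with the same splitting field, the inert primes save nothing, and the best total saving is
\[
\frac12\max_{0<z\le1}\big(1-z^s+s\log z+2s(1-z)\big).
\]
This is about $0.70$ when $s=2$, and about $0.91$ when $s=3$. No choice of weights will therefore cover the cases excluded from Theorem \ref{thm3.1}. It is conceivable that an exceptional conic through $(1:1:1)$ is density regular.
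\end{remark}

\section{Divergent averages}\label{sec7}

In this section, we prove Theorem \ref{thm1.4}. For $u\in\Q_{>0}$, write $\supp(u)=\{p:v_p(u)\ne0\}$. Given a family $\cT$ of three-element sets of primes, put
\[
D_N(\cT)=N^{-2}\,\#\{(m,n)\in[N]^2:\ S\subseteq\supp(R(m,n))\text{ for some }S\in\cT\}.
\]
We first construct families which are visible at one scale, and almost invisible at much larger scales.

\begin{lemma}\label{lem7.1}
There exist $\theta,c_0>0$, depending only on $R$, such that the following holds for all large $N$. There is a finite family $\cT_N$ of three-element sets of primes, all exceeding $N^{3\theta}$, with
\[
D_N(\cT_N)\ge c_0,\qquad \limsup_{M\to\infty}D_M(\cT_N)\le t^3N^{-\theta}.
\]
\end{lemma}

\begin{proof}
Let $0<\theta<1/4$, and let $\Delta$ now denote the absolute value of the determinant of $(L_1,L_2)$. The image of $(0,1)^2$ under $(L_1,L_2)$ is open, so it contains $\Delta I_1\times\Delta I_2$ for some compact intervals $I_1,I_2\subset(0,\infty)$ of positive length. For any integers $u_1\in NI_1$ and $u_2\in NI_2$, there is a unique $(m,n)\in[N]^2$ with $L_1(m,n)=\Delta u_1$ and $L_2(m,n)=\Delta u_2$.

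We use Dickman's theorem on smooth numbers \cite[Chapter III.5]{Ten2015}, and write $\varrho$ for Dickman's function. The proportion of integers in $NI_i$ with a prime factor exceeding $N^{1-\theta}$ tends to $-\log(1-\theta)\ge\theta$. Thus both $L_1(m,n)$ and $L_2(m,n)$ have such a factor for at least $(|I_1||I_2|\theta^2+o(1))N^2$ pairs $(m,n)\in[N]^2$.

Put $C=L_3(1,1)$. On $[N]^2$, the form $L_3$ takes values in $[CN]$, each at most $N$ times. Hence $L_3(m,n)$ has no prime factor exceeding $N^{3\theta}$ for at most $(C\varrho(1/(3\theta))+o(1))N^2$ pairs. Moreover, $\gcd(m,n)$ has a prime factor exceeding $N^{3\theta}$ for only $o(N^2)$ pairs.

Since $\varrho(u)\le1/\Gamma(u+1)$, we can fix $\theta$ and $c_0>0$ so that at least $c_0N^2$ pairs $(m,n)\in[N]^2$ admit primes $p_i\mid L_i(m,n)$, for $i\in[3]$, with
\[
p_1,p_2>N^{1-\theta},\qquad p_3>N^{3\theta},\qquad p_i\nmid\gcd(m,n).
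\]
A sufficiently large prime which divides two of $L_1(m,n),\ldots,L_t(m,n)$ must divide $\gcd(m,n)$. For large $N$, the primes $p_1,p_2,p_3$ are therefore distinct and lie in $\supp(R(m,n))$. Choose one such set $\{p_1,p_2,p_3\}$ for each of these pairs, and let $\cT_N$ be the resulting family. Then $D_N(\cT_N)\ge c_0$ and $|\cT_N|\le N^2$.

For a large prime $p$, the condition $p\in\supp(R(m,n))$ confines $(m,n)$ to $t$ lines modulo $p$. By the Chinese remainder theorem, each member of $\cT_N$ contributes at most
\[
\frac{t^3}{p_1p_2p_3}\le t^3N^{-2-\theta}
\]
to $\limsup_MD_M(\cT_N)$. Summing over $\cT_N$ gives the second bound.
\end{proof}

\begin{lemma}\label{lem7.2}
There is a family $\cT$ of three-element sets of primes such that $D_N(\cT)$ does not converge as $N\to\infty$.
\end{lemma}

\begin{proof}
We choose large integers $N_1<M_1<N_2<M_2<\cdots$ in turn, and take $\cT=\bigcup_i\cT_{N_i}$. We insist that $t^3N_i^{-\theta}\le2^{-i-2}c_0$ for each $i$. Given $N_1,\ldots,N_i$, Lemma \ref{lem7.1} allows us to choose $M_i$ such that
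\[
D_{M_i}(\cT_{N_1}\cup\cdots\cup\cT_{N_i})\le c_0/2.
\]
We then take $N_{i+1}$ so large that $N_{i+1}^{3\theta}$ exceeds every prime in $\supp(R(m,n))$, for all $m,n\le M_i$. The later families contribute nothing at scale $M_i$. Thus $D_{M_i}(\cT)\le c_0/2$ and $D_{N_i}(\cT)\ge c_0$ for all $i$.
\end{proof}

It remains to realise $D_N(\cT)$ as an average of multiple correlations.

\begin{proof}[Proof of Theorem \ref{thm1.4}]
Let $\cT$ be given by Lemma \ref{lem7.2}. Let $\cU$ consist of the members of $\cT$, together with all sets of at most two primes. Every subset of a member of $\cU$ lies in $\cU$. Let $X=(\R/\Z)^{\cU}$, and let $\mu$ be the Haar probability measure on this compact metrisable group. We identify $\phi=(\phi_S)_{S\in\cU}\in X$ with the polynomial
\[
\phi(\bx)=\sum_{S\in\cU}\phi_S\prod_{p\in S}x_p,
\]
defined on finitely supported integer vectors $\bx=(x_p)_p$.

For $u\in\Q_{>0}$, put $\bv(u)=(v_p(u))_p$, and let $T_u\phi$ be the polynomial $\bx\mapsto\phi(\bx+\bv(u))$. This lies in $X$, and each of its coefficients is a finite integer combination of the coefficients of $\phi$. Hence $T_u$ is a continuous endomorphism of $X$. As $T_uT_w=T_{uw}$ and $T_1$ is the identity, each $T_u$ is an automorphism, and so preserves $\mu$. We have thus defined a multiplicative action.

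Let $f(\phi)=e(\phi(\mathbf 0))$, and take
\[
f_1=f^3,\qquad f_2=f^{-3},\qquad f_3=f.
\]
Fix $u$, and write $\bv=\bv(u)$. The third difference annihilates the terms of degree at most two, so
\[
\phi(3\bv)-3\phi(2\bv)+3\phi(\bv)-\phi(\mathbf 0)=6\sum_{S\in\cT}\phi_S\prod_{p\in S}v_p(u).
\]
The coordinates $\phi_S$ are independent and uniformly distributed. Therefore
\[
\int_X\overline f\cdot T_uf_1\cdot T_{u^2}f_2\cdot T_{u^3}f_3\,\mathrm d\mu=
\begin{cases}
0,&\text{if }S\subseteq\supp(u)\text{ for some }S\in\cT;\\
1,&\text{otherwise.}
\end{cases}
\]
The inner product of (\ref{eqn1.4}) with $f$ is consequently $1-D_N(\cT)$, which does not converge.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR2002} V. Bergelson and I. Z. Ruzsa, \emph{Squarefree numbers, IP sets and ergodic theory}, in: Paul Erd\H{o}s and his mathematics I, Bolyai Soc. Math. Stud. \textbf{11} (2002), 147--160.

\bibitem{BG2022} J. Bri\"et and B. Green, \emph{Multiple correlation sequences not approximable by nilsequences}, Ergodic Theory Dynam. Systems \textbf{42} (2022), 2711--2722.

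\bibitem{BP2017} T. D. Browning and S. M. Prendiville, \emph{A transference approach to a Roth-type theorem in the squares}, Int. Math. Res. Not. IMRN (2017), 2219--2248.

\bibitem{Fra2024} N. Frantzikinakis, \emph{Partition regularity of homogeneous quadratics: current trends and challenges}, arXiv:2411.17523.

\bibitem{Fra2025} N. Frantzikinakis, \emph{Decomposition results for multiplicative actions and applications}, preprint (2025).

\bibitem{FH2017} N. Frantzikinakis and B. Host, \emph{Higher order Fourier analysis of multiplicative functions and applications}, J. Amer. Math. Soc. \textbf{30} (2017), 67--157.

\bibitem{FKM2025} N. Frantzikinakis, O. Klurman and J. Moreira, \emph{Partition regularity of Pythagorean pairs}, Forum Math. Pi \textbf{13} (2025), e5.

\bibitem{FLW2006} N. Frantzikinakis, E. Lesigne and M. Wierdl, \emph{Sets of $k$-recurrence but not $(k+1)$-recurrence}, Ann. Inst. Fourier (Grenoble) \textbf{56} (2006), 839--849.

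\bibitem{GR2012} K. Gyarmati and I. Z. Ruzsa, \emph{A set of squares without arithmetic progressions}, Acta Arith. \textbf{155} (2012), 109--115.

\bibitem{HR1974} H. Halberstam and H.-E. Richert, \emph{Sieve methods}, Academic Press, London, 1974.

\bibitem{HT1988} R. R. Hall and G. Tenenbaum, \emph{Divisors}, Cambridge University Press, Cambridge, 1988.

\bibitem{HMPY2026} A. Hisatsuga, R. Miyazaki, C. Pohoata and C. Yang, \emph{Distinct sums and arithmetic means of powers}, arXiv:2612.29376.

\bibitem{Rot1953} K. F. Roth, \emph{On certain sets of integers}, J. London Math. Soc. \textbf{28} (1953), 104--109.

\bibitem{Saw2026} W. Sawin, \emph{Sets of unit fractions without two members whose average is a unit fraction}, preprint (2026).

\bibitem{Ser1997} J.-P. Serre, \emph{Lectures on the Mordell--Weil theorem}, third edition, Vieweg, Braunschweig, 1997.

\bibitem{Sze1975} E. Szemer\'edi, \emph{On sets of integers containing no $k$ elements in arithmetic progression}, Acta Arith. \textbf{27} (1975), 199--245.

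\bibitem{Ten2015} G. Tenenbaum, \emph{Introduction to analytic and probabilistic number theory}, third edition, American Mathematical Society, Providence, RI, 2015.

\end{thebibliography}

\end{document}
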